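\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\Loc}{\mathrm{Loc}}
\newcommand{\Mov}{\mathrm{Mov}}
\newcommand{\Stab}{\mathrm{Stab}}
\newcommand{\PL}{\mathrm{PL}_o(I)}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\iv}{^{-1}}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Problem}[Theorem]{Problem}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}

\title{The generation problem in the Higman--Thompson groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
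\maketitle

\begin{abstract}
We settle the generation problem for all Higman--Thompson groups: it is decidable in $F_n$ and in $T_{n,r}$, and undecidable in $V_{n,r}$. In particular, there is an algorithm which decides whether a finite set generates Thompson's group $T$, and there is none for Thompson's group $V$. For $F_n$ we give a necessary and sufficient generation criterion, which can be checked in polynomial time and implies that all maximal subgroups of infinite index in $F_n$ are closed. More generally, we prove that every finitely generated locally moving subgroup of $F_n$ has decidable generation problem, and that membership in such a subgroup is decidable.
\end{abstract}

\tableofcontents

\section{Introduction}

For $n\ge2$ and $r\ge1$, the Higman--Thompson groups $F_n$, $T_{n,r}$ and $V_{n,r}$ are finitely presented groups of homeomorphisms of an interval, a circle and a Cantor set, respectively \cite{Hig,Br}. For $n=2$ and $r=1$ they are R.~Thompson's groups $F$, $T$ and $V$.

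The \emph{generation problem} in a finitely generated group $G$ asks for an algorithm which, given a finite set $X\subseteq G$, decides whether $\la X\ra=G$. Golan Polak \cite{G1} proved that $F$ has such an algorithm. Her solution is based on the \emph{closure} $\Cl(H)$ of a subgroup $H$, the group of all functions in $F$ which are piecewise-$H$. She showed that $H=F$ if and only if $\Cl(H)$ contains $[F,F]$, the group $H$ maps onto the abelianization of $F$, and some element of $H$ has one-sided slopes $1$ and $2$ at a dyadic fixed point. In \cite{G2} she showed that the last condition can be omitted.

Much less was known about the other groups in the family. Golan and E.~Sapir \cite{GS} recently gave four conditions which together are sufficient for a set to generate $F_n$: analogues of the three conditions above, and a condition on an automaton which depends on the generating set. They asked whether the last two conditions are needed. Since their criterion is only known to be sufficient, it does not solve the generation problem for $n>2$. A sufficient condition for generating $V$ was given by Bleak, Donoven, Harper and Hyde \cite{BDHH}. To our knowledge, the generation problem was open for $F_n$ with $n>2$ and for all the groups $T_{n,r}$ and $V_{n,r}$, including $T$ and $V$. We resolve all of these cases.

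\begin{Theorem}\label{thm:main}
Let $n\ge2$ and $r\ge1$. Then the following assertions hold.
\begin{enumerate}
\item[(1)] The generation problem in $F_n$ is decidable in polynomial time.
\item[(2)] The generation problem in $T_{n,r}$ is decidable.
\item[(3)] The generation problem in $V_{n,r}$ is undecidable.
\end{enumerate}
\end{Theorem}

Part (1) comes from the following criterion, proved in Section \ref{sec:F}. It answers the question from \cite{GS}.

\begin{Theorem}\label{thm:F}
Let $H\le F_n$. Then $H=F_n$ if and only if the following conditions hold.
\begin{enumerate}
\item[(1)] $[F_n,F_n]\le\Cl(H)$.
\item[(2)] $H[F_n,F_n]=F_n$.
\end{enumerate}
\end{Theorem}

Our methods apply to many ambient groups other than $F_n$. Following \cite{BMRT}, a group of homeomorphisms of $[0,1]$ is \emph{locally moving} if for every open interval $U\subseteq(0,1)$, the elements supported in $U$ have no common fixed point in $U$. The following theorem, proved in Section \ref{sec:LM}, is new already for $n=2$. The solvability of the generation problem in $F$ is the case $G=F$ of part (2).

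\begin{Theorem}\label{thm:LM}
Let $n\ge 2$. Then the following assertions hold.
\begin{enumerate}
\item[(1)] It is decidable whether a finite subset of $F_n$ generates a locally moving group.
\item[(2)] Every finitely generated locally moving group $G\le F_n$ has decidable generation problem.
\item[(3)] For every such $G$, the membership problem for $G$ in $F_n$ is decidable.
\end{enumerate}
\end{Theorem}

For example, by Corollary \ref{cor:min}, parts (2) and (3) apply to every finitely generated subgroup of $F_n$ which acts minimally on $(0,1)$ and contains a function whose slope is $1$ at $1^-$ but not at $0^+$. The algorithms in (2) and (3) depend on $G$. We do not solve the membership problem for arbitrary finitely generated subgroups of $F$.

On the circle an additional condition is needed. Let $\Loc(H)$ be the group of homeomorphisms which coincide near every point with some element of $H$. We denote the second derived subgroup of a group $G$ by $G''$. In Section \ref{sec:T} we prove the following.

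\begin{Theorem}\label{thm:T}
Let $H\le T_{n,r}$. Then $H=T_{n,r}$ if and only if the following conditions hold.
\begin{enumerate}
\item[(1)] $\Loc(H)=T_{n,r}$.
\item[(2)] $HT_{n,r}''=T_{n,r}$.
\item[(3)] For every rational point $p$ of the circle, $p$ is the only point fixed by $\Stab_H(p)$.
\end{enumerate}
\end{Theorem}

In Section \ref{sec:V} we reduce the triviality problem for finitely presented groups to the generation problem in $V_{n,r}$. All the subgroups $H$ produced by the reduction satisfy $\Loc(H)=V_{n,r}$. Thus in $V$, in contrast with $F$, the problem remains undecidable for subgroups whose closure is the whole group. It is well known that $V$ has undecidable subgroup membership problem, because it contains a direct product of two non-abelian free groups (see \cite{LS}). That fact alone says nothing about generating the whole of $V$.

Section \ref{sec:open} contains some open problems.

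\section{Preliminaries}\label{sec:pre}

\subsection{The groups $F_n$, $T_{n,r}$ and $V_{n,r}$}

Functions are composed from left to right, so $(fg)(x)=g(f(x))$, and $f^g=g\iv fg$. We say ``linear'' for ``affine''. Elements of $\Z[\frac1n]$ are called \emph{$n$-adic}.

A \emph{word} consists of one of $r$ root letters followed by finitely many digits from $\{0,\dots,n-1\}$. Root letters are not digits. Let $C$ be the Cantor set of infinite words of the same kind, and let the \emph{cone} $[u]\subseteq C$ be the set of infinite words with prefix $u$. A homeomorphism $f$ of $C$ has the \emph{pair of branches} $u\to v$ if $f(u\omega)=v\omega$ for every infinite string of digits $\omega$. A \emph{table} of $f$ is a finite list of pairs of branches $u_i\to v_i$ of $f$ such that the cones $[u_i]$ partition $C$. The group $V_{n,r}$ consists of all homeomorphisms of $C$ which have a table.

Expansion in base $n$ maps $C$ onto $[0,r]$ and onto the circle $\mathbb S=\mathbb R/r\Z$. Elements of $V_{n,r}$ which preserve the cyclic order form the group $T_{n,r}$. Equivalently, $T_{n,r}$ is the group of orientation-preserving piecewise-linear homeomorphisms of $\mathbb S$ which preserve the set of $n$-adic points, have $n$-adic breakpoints, and whose slopes are powers of $n$. The group $F_n$ is the stabilizer of $0$ in $T_{n,1}$, acting on $[0,1]$. It acts minimally on $(0,1)$, that is, all orbits are dense.

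We use the following known facts.

\begin{Theorem}[{\cite[Section 4]{Br}, \cite{Hig}}]\label{thm:known}
The groups $F_n$, $T_{n,r}$ and $V_{n,r}$ are finitely generated. The groups $[F_n,F_n]$ and $T_{n,r}''$ are non-abelian and simple, and $F_n/[F_n,F_n]\cong\Z^n$. The group $V_{n,r}$ is generated by the transpositions, i.e., by the elements which exchange two disjoint cones by pairs of branches $u\to v$, $v\to u$ and fix all other points.
\end{Theorem}

\begin{Theorem}[Romanovskii \cite{Rom}]\label{thm:rom}
For every finitely generated metabelian group $M$ there is an algorithm which, given $g,g_1,\dots,g_k\in M$, decides whether $g\in\la g_1,\dots,g_k\ra$.
\end{Theorem}

\subsection{The closure and the local closure}

Let $H$ be a subgroup of $F_n$ or of $T_{n,r}$. A homeomorphism is \emph{piecewise-$H$} if there is a finite subdivision of its domain at $n$-adic points such that on each piece it coincides with an element of $H$. These homeomorphisms form a group $\Cl(H)$, the \emph{closure} of $H$. For subgroups of $F_n$ this is the closure studied in \cite{G1,GS}.

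\begin{Definition}
Let $H$ be a group of homeomorphisms of a compact space. The \emph{local closure} $\Loc(H)$ is the group of all homeomorphisms $f$ such that every point has a neighborhood on which $f$ coincides with an element of $H$.
\end{Definition}

Clearly $\Loc(\Loc(H))=\Loc(H)$. For subgroups of $F_n$ or $T_{n,r}$, compactness gives $H\le\Loc(H)\le\Cl(H)$, and these three groups have the same orbits.

The difference between the two closures is measured by slopes. For a point $x$ of $(0,1)$ or of $\mathbb S$, let
\[
s_x(f)=(\log_nf'(x^-),\log_nf'(x^+))\in\Z^2,\qquad \mathcal S_H(x)=\{s_x(h):h\in\Stab_H(x)\}.
\]
By the chain rule, $s_x(fg)=s_x(f)+s_{f(x)}(g)$. Hence $\mathcal S_H(x)$ is a subgroup of $\Z^2$ which depends only on the $H$-orbit of $x$. A piecewise-linear function is determined near $x$ by its value and its two slopes at $x$. This gives the following.

\begin{Remark}\label{rem:slopes}
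Let $f\in\Cl(H)$ and $h\in H$ satisfy $f(x)=h(x)$. Then $f$ coincides near $x$ with some element of $H$ if and only if $s_x(f)-s_x(h)\in\mathcal S_H(x)$.
\end{Remark}

\subsection{Orbitals and good intervals}

Let $\PL$ be the group of increasing piecewise-linear homeomorphisms of $[0,1]$ with finitely many breakpoints. For a homeomorphism $f$, let $\Mov(f)$ be the set of points moved by $f$. Note that $\Mov(f^g)=g(\Mov(f))$. An \emph{orbital} of $H\le\PL$ is a connected component of the set of points not fixed by $H$. Every orbit in an orbital accumulates at both endpoints of the orbital, since the infimum and the supremum of an orbit are fixed points. We denote by $H_c$ the normal subgroup of $H$ consisting of the functions which are the identity near $0$ and near $1$. It contains $[H,H]$.

If $H$ acts on an interval or a circle and $U$ is an open interval or arc, we let $H_U=\{h\in H:\Mov(h)\subseteq U\}$. We say that $U$ is \emph{good} (for $H$) if $H_U$ has no fixed point in $U$. Elements of $H$ map good intervals to good intervals. By definition, $H\le\PL$ is locally moving if all open intervals in $(0,1)$ are good.

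A locally moving group acts minimally on $(0,1)$. Indeed, if an orbit closure had a complementary component $(p,q)$, then $0<p<q<1$ and $H_{(0,q)}$ would fix $p$. A locally moving group is also non-abelian, since an element which moves $U$ off itself commutes with no non-trivial element of $H_U$.

\section{Locally moving subgroups of $\PL$}\label{sec:dyn}

\subsection{Conditions for being locally moving}

The arguments in this subsection are close to those used in \cite{BMRT} to distinguish locally moving actions from actions which preserve a lamination. In particular, the idea of looking at the orbitals of the nested groups $H_{(0,y)}$ is taken from there.

\begin{Lemma}\label{lem:bump}
Let $H\le\PL$ have no fixed point in $(0,1)$. Assume that for some $y_0<1$ the group $H_{(0,y_0)}$ has an orbital of the form $(0,c_0)$. Let $\Lambda$ be the closure in $(0,1)$ of the orbit of $c_0$. Then the following assertions hold.
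\begin{enumerate}
\item[(1)] $\Lambda$ has no isolated points and lies in the closure of every orbit in $(0,1)$.
\item[(2)] If $u<x<v$ and $\Lambda$ meets both $(u,x)$ and $(x,v)$, then some element of $H_{(u,v)}$ moves $x$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Suppose that $(0,z)$, $z<1$, is an orbital of a subgroup of $H$. Every $H$-orbit in $(0,1)$ meets $(0,z)$, and therefore accumulates at $z$. In particular $z\in\Lambda$. Taking $z=c_0$ and using invariance, we get (1).

Let $Y$ be the set of all $y\in(0,1)$ such that $(0,y)$ is good. Then $Y$ is an invariant subset of $\Lambda$. We claim that it is not empty. Since $y_0$ can be moved arbitrarily close to $0$, for every $y\in(0,1)$ the group $H_{(0,y)}$ has an orbital $(0,c(y))$. The function $c$ is non-decreasing, commutes with $H$, takes values in $\Lambda$ and satisfies $c(y)\le y$. Choose $g\in H_{(0,y_0)}$ which moves a point of $\Lambda$, and let $d=\sup(\Mov(g)\cap\Lambda)<1$. The set $c(\Lambda)$ is invariant, so by (1) it is dense in $\Lambda$. Hence there are $y\in\Lambda$ such that $c(y)$ belongs to $\Mov(g)$ and is arbitrarily close to $d$. For such $y$ we have $y\in\Mov(g)$, because $c$ commutes with $g$. Thus $y\le d$ and $c(y)\le c(d)$. It follows that $c(d)=d$, that is, $d\in Y$. By (1), $Y$ is dense in $\Lambda$.

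Next, some element of $H_c$ moves a point of $\Lambda$. Otherwise $H$ acts on $\Lambda$ as an abelian group. Then $\Mov(g)\cap\Lambda$ is invariant and $H$ fixes $d$, a contradiction.

To prove (2), choose $y\in Y\cap(u,x)$ and $z\in Y\cap(x,v)$. Let $K=H_c\cap H_{(0,z)}$. Every element of $H_c$ has a conjugate in $K$, so $K$ moves a point of $\Lambda\cap(0,z)$. Suppose that $K$ fixes $x$. Being normal in $H_{(0,z)}$, it fixes every point of the $H_{(0,z)}$-orbit of $x$. For each $w\in Y\cap(0,z)$ this orbit meets $(0,w)$, and hence accumulates at $w$. So $K$ fixes $\Lambda\cap(0,z)$ pointwise, a contradiction. Thus some $k\in K$ moves $x$. Choose $t\in(0,y)$ with $\Mov(k)\subseteq(t,z)$, and $h\in H_{(0,y)}$ with $h(t)>u$. Then $k^h\in H_{(u,v)}$, and $k^h$ moves $h(x)=x$.
\end{proof}

\begin{Corollary}\label{cor:min}
Let $H\le\PL$ act minimally on $(0,1)$. If for some $y<1$ the group $H_{(0,y)}$ has an orbital with left endpoint $0$, then $H$ is locally moving. In particular, this is the case if some $h\in H$ has $h'(0^+)\ne1$ and $h'(1^-)=1$.
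\end{Corollary}

\begin{proof}
Apply Lemma \ref{lem:bump}. By minimality, $\Lambda=(0,1)$.
\end{proof}

\begin{Lemma}\label{lem:stab}
Let $H\le\PL$ act minimally on $(0,1)$, let $1\ne g\in H_c$ and let $a=\inf\Mov(g)$. Then $H$ is locally moving if and only if $a$ is the only point of $(0,1)$ fixed by $\Stab_H(a)$.
\end{Lemma}

\begin{proof}
If $H$ is locally moving then $(0,a)$ and $(a,1)$ are good, so the condition holds.

Conversely, assume that it holds. Let $\mathcal O$ be the set of all orbitals of the groups $H_{(0,y)}$, $y<1$. The set $\mathcal O$ is $H$-invariant. Since these groups form a chain, any two members of $\mathcal O$ are nested or disjoint. By minimality, the non-trivial normal subgroup $H_c$ has no fixed point in $(0,1)$. Hence the members of $\mathcal O$ which contain $a$ form a non-empty chain. Let $p$ be the supremum of their left endpoints and let $q$ be the infimum of their right endpoints. Then $p\le a\le q<1$, and $\Stab_H(a)$ fixes $p$ and $q$. Therefore $q=a$ and $p\in\{0,a\}$. If $p=0$ we are done by Corollary \ref{cor:min}.

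Suppose that $p=a$. Choose $(x,y),(x',y')\in\mathcal O$ containing $a$, such that $x<x'$ and $y$ lies in the first orbital of $\la g\ra$. For a suitable $k\in\Z$ we have $a<g^k(y)<y'$, while $g^k(x)=x$. Then the members $(x,g^k(y))$ and $(x',y')$ of $\mathcal O$ are neither nested nor disjoint, a contradiction.
\end{proof}

\subsection{A locally moving group and its local closure}

The next two statements generalize the gluing and commutator arguments of \cite[Section 7]{G1}.

\begin{Lemma}\label{lem:glue}
Assume that one of the following holds.
\begin{enumerate}
\item[(1)] $H\le\PL$ is locally moving and $J=[a,b]\subseteq(0,1]$.
\item[(2)] $H\le T_{n,r}$, every open arc with distinct endpoints is good for $H$, and $J=[a,b]\ne\mathbb S$ is a closed arc.
\end{enumerate}
Then every $f\in\Loc(H)$ coincides on $J$ with an element of $H$.
\end{Lemma}

\begin{proof}
By compactness there are points $a=x_0<\dots<x_m=b$ in $J$ and elements $h_1,\dots,h_m\in H$ such that $f=h_i$ on a neighborhood of $[x_{i-1},x_i]$. Suppose that $1\le i<m$ and that $h\in H$ coincides with $f$ on $[a,x_i]$. It suffices to extend the interval of coincidence to $[a,x_{i+1}]$.

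The element $k=h_{i+1}h\iv$ is the identity on $[t,x_i]$ for some $t\in(a,x_i)$. Let $J'=[x_i,x_{i+1}]$. Since $h=f$ on $[a,x_i]$, both $J'$ and $k(J')=h\iv(f(J'))$ meet $[a,x_i]$ only in $x_i$. Hence, for $u$ slightly to the left of $a$, the interval $(u,x_i)$ is disjoint from $J'\cup k(J')$. This interval is good, so there is $g\in H_{(u,x_i)}$ with $g(t)\in(u,a)$. Then $k^g$ is the identity on $[a,x_i]$ and coincides with $k$ on $J'$. Hence $k^gh$ coincides with $f$ on $[a,x_{i+1}]$.
\end{proof}

\begin{Proposition}\label{prop:comm}
Let $H\le\PL$ be locally moving and let $L=\Loc(H)$. Then $L''\le[L_c,L_c]\le H$.
\end{Proposition}

\begin{proof}
The first inclusion holds since $[L,L]\le L_c$.

We claim that for every $f\in L_c$ and $a\in(0,1)$, some element of $H_c$ coincides with $f$ on $[a,1]$. By Lemma \ref{lem:glue}, some $h\in H$ does. It is the identity on $[b,1]$ for some $b<1$. Choose $g\in H$ with $g(b)<a$. Then $h^g$ is the identity on $[a,1]$ and has the same slope at $0^+$ as $h$. So $(h^g)\iv h$ is as required.

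Now let $f_1,f_2\in L_c$, and choose $a>0$ so that both are the identity on $[0,a]$. By the claim, $H$ contains an element $h_1=f_1e_1$ with $\Mov(e_1)\subseteq(a',a)$ for some $a'\in(0,a)$. By the claim again, $H$ contains an element $h_2=f_2e_2$ with $\Mov(e_2)\subseteq(0,a')$. The functions $e_1,e_2$ commute with each other and with $f_1,f_2$. Hence $[f_1,f_2]=[h_1,h_2]\in H$.
\end{proof}

\section{The generation problem in $F_n$}\label{sec:F}

The following lemma shows that the slope conditions of \cite{G1,GS} are detected by an abelian quotient of the closure.

\begin{Lemma}\label{lem:jump}
Let $H\le F_n$ and let $K=\Cl(H)$. If $H[K,K]=K$, then $K=\Loc(H)$.
\end{Lemma}

\begin{proof}
Fix an $H$-orbit $O$ of $n$-adic points of $(0,1)$. It suffices to show that every $f\in K$ coincides near every $x\in O$ with an element of $H$. Let $\mathcal S=\mathcal S_H(x)$, $x\in O$. For $f\in K$ and $x\in O$, choose $h\in H$ with $h(x)=f(x)$ and put
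\[
j_x(f)=s_x(f)-s_x(h)+\mathcal S\ \in\ \Z^2/\mathcal S .
\]
This does not depend on $h$, and $j_x(fg)=j_x(f)+j_{f(x)}(g)$. By Remark \ref{rem:slopes}, $j_x(f)=0$ if and only if $f$ coincides near $x$ with an element of $H$. In particular, $j_x(f)=0$ for all but finitely many $x$. Thus $j(f)=\sum_{x\in O}j_x(f)$ defines a homomorphism from $K$ to an abelian group. It vanishes on $H$, so by assumption it vanishes on $K$.

Let $x\in O$, let $h\in\Stab_H(x)$ and write $s_x(h)=(a,b)$. The function which is the identity on $[0,x]$ and coincides with $h$ on $[x,1]$ belongs to $K$, and $j$ maps it to $(0,b)+\mathcal S$. Therefore $(a,b)\in\mathcal S$ implies $(0,b)\in\mathcal S$.

Finally, let $f\in K$ and $x\in O$. Then $f$ coincides with some $h_1\in H$ on a left neighborhood of $x$ and with some $h_2\in H$ on a right neighborhood of $x$. Since $h_1(x)=h_2(x)$, the vector $(a,b)=s_x(h_2)-s_x(h_1)$ belongs to $\mathcal S$. Hence $s_x(f)-s_x(h_1)=(0,b)\in\mathcal S$ and $j_x(f)=0$.
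\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:F}]
The conditions are clearly necessary. Assume that they hold. Then $\Cl(H)=F_n$. So $H$ acts minimally on $(0,1)$, and $\Loc(H)=F_n$ by Lemma \ref{lem:jump}. The slopes at $0^+$ and $1^-$ factor through the abelianization, so by (2) some $h\in H$ has $h'(0^+)=n$ and $h'(1^-)=1$. By Corollary \ref{cor:min}, $H$ is locally moving. By Proposition \ref{prop:comm}, $H$ contains $F_n''$, which equals $[F_n,F_n]$ by Theorem \ref{thm:known}. Now (2) gives $H=F_n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(1)]
Let $H=\la X\ra$, where the elements of $X$ are given by tables. By \cite[Corollary 3.2]{GS}, condition (1) of Theorem \ref{thm:F} holds if and only if every vertex of the core of $H$ has outgoing edges and the core has exactly $n-1$ inner vertices. The core is a finite automaton obtained from the trees of the tables by foldings, so this can be checked in polynomial time. (Lemma \ref{lem:closure} below gives a self-contained test for $\Cl(H)=F_n$, without the time bound.) For condition (2), one reads off the tables the standard normal forms of the elements of $X$, and checks whether their images generate $\Z^n$.
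\end{proof}

As in \cite{G2}, where the case $n=2$ is proved, the criterion has a consequence for maximal subgroups.

\begin{Corollary}
Every maximal subgroup $M$ of infinite index in $F_n$ is closed, i.e., $\Cl(M)=M$.
\end{Corollary}

\begin{proof}
Maximal subgroups of $\Z^n$ have finite index. Hence $M$ does not contain $[F_n,F_n]$, and so $M[F_n,F_n]=F_n$. By Theorem \ref{thm:F}, $\Cl(M)\ne F_n$.
\end{proof}

\section{Computations related to stabilizers}\label{sec:alg}

In this section $X$ is a finite non-empty subset of $F_n$ or of $T_{n,r}$, closed under inverses, and $H=\la X\ra$. All the algorithms take $X$ as part of the input. We fix tables for the elements of $X$, so that inverse elements have inverse tables. A string $\gamma\in X^*$ is also regarded as an element of $H$.

If $u\to v$ is in the table of $x\in X$, we write $uw\xrightarrow{x}vw$ for every finite string of digits $w$. Composing such steps gives relations $\xrightarrow{\gamma}$ for $\gamma\in X^*$. If $w\xrightarrow{\gamma}w'$ then $\gamma$ has the pair of branches $w\to w'$. Conversely, given $\gamma$, every sufficiently long word $w$ satisfies $w\xrightarrow{\gamma}w'$ for some $w'$.

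\subsection{The closure and minimality}

\begin{Lemma}\label{lem:closure}
It is decidable whether a given element $f$ belongs to $\Cl(H)$. If $X\subseteq F_n$, it is also decidable whether $H$ acts minimally on $(0,1)$.
\end{Lemma}

\begin{proof}
We use a version of the semi-core from \cite{G1}. Write $w\approx w'$ if $w\xrightarrow{\gamma}w'$ for some $\gamma$. This is the right congruence generated by the pairs in the tables of $X$. Let $N$ bound the lengths of the words in the tables of $X$ and $f$. Take the forest of all words of length at most $N$, with edges labeled by digits. Identify $u$ with $v$ for each pair $u\to v$ in the tables of $X$, and then fold edges with the same label and initial vertex as long as possible. In the resulting finite graph $\mathcal A$, every vertex has $0$ or $n$ outgoing edges. Attach an infinite $n$-ary tree to every vertex with no outgoing edges. Then $w\approx w'$ if and only if $w$ and $w'$ lead to the same vertex.

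By compactness, $f\in\Cl(H)$ if and only if for each pair $u\to v$ in the table of $f$, every infinite string of digits has a prefix $w$ with $uw\approx vw$. Two paths which start in $\mathcal A$ and have the same label can first merge only inside $\mathcal A$, and a path which leaves $\mathcal A$ does not return. So the condition can be checked in the finite graph $\mathcal A\times\mathcal A$.

Let $X\subseteq F_n$. If some word $w$ leads to a vertex of $\mathcal A$ with no outgoing edges, then no orbit in $C$ meets both $[w0]$ and $[w1]$, so the action is not minimal. Otherwise, every word is $\approx$-equivalent to a word of length at most $N$. In that case the action is minimal if and only if for each of these finitely many words $w$, the $H$-translates of $[w]$ cover the preimage of $(0,1)$ in $C$. This is decidable by Remark \ref{rem:reg} below.
\end{proof}

\begin{Remark}\label{rem:reg}
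Call an open subset of $C$ \emph{regular} if it is the union of the cones $[w]$ over a regular language of words $w$. For example, the preimage in $C$ of an open interval with rational endpoints is regular. Regular open sets are accepted by B\"uchi automata, so inclusion between them is decidable \cite{Th}.

By B\"uchi's theorem on prefix rewriting \cite{Bu} (see also \cite{BEM}), if $R\subseteq X^*$ and a set of words $W$ are regular languages, then the set of words $w$ such that $w\xrightarrow{\gamma}w'$ for some $\gamma\in R$ and $w'\in W$ is regular, and an automaton for it can be computed. Taking $W$ closed under extensions, we see that for a regular open set $U$, the set $\bigcup_{\gamma\in R}\gamma\iv(U)$ is a computable regular open set.
\end{Remark}

\subsection{Stabilizers of rational points}

The use of pushdown automata in the next lemma goes back to Lehnert and Schweitzer \cite{LSch}; see \cite{Ja} for recent related work. For standard facts on context-free languages we refer to \cite{HU}.

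\begin{Lemma}\label{lem:pda}
Let $\omega,\omega'\in C$ be eventually periodic. The language of all $\gamma\in X^*$ with $\gamma(\omega)=\omega'$, and the language of all $\gamma\in X^*$ which are the identity near $\omega$, are context-free. Grammars for them can be computed.
\end{Lemma}

\begin{proof}
Write $\omega=uv^{\N}$, where $v$ is not a proper power and $u$ does not end with $v$. For every $h\in H$ there is a unique pair $(w,k)$, where $w$ is a word not ending with $v$ and $k\in\Z$, such that $h$ has the pair of branches $uv^{i+k}\to wv^i$ for all large $i$. The word $w$ and the point $h(\omega)=wv^\N$ determine each other, and $h$ is the identity near $\omega$ if and only if $(w,k)=(u,0)$.

Multiply $h$ on the right by $x\in X$. If $w$ is longer than a computable constant, then a prefix of $w$ is replaced according to the table of $x$, and $k$ does not change. Otherwise, the new word and the change in $k$ can be read from a finite list. So a pushdown automaton can keep track of $(w,k)$, by storing $w$ on its stack above a signed unary representation of $k$.
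\end{proof}

The following lemma is a variation on a classical argument of Anisimov and Seifert \cite{AS}.

\begin{Lemma}\label{lem:cf}
Given a context-free language $\mathcal L\subseteq X^*$, one can compute elements $g_1,\dots,g_m\in H$ and regular languages $R_1,\dots,R_m\subseteq X^*$ such that the subgroup $\la\mathcal L\ra\le H$ is generated by the elements $\gamma g_j\gamma\iv$, where $1\le j\le m$ and $\gamma\in R_j$.
\end{Lemma}

\begin{proof}
We may assume that $\mathcal L$ is non-empty and does not contain the empty string. Take a grammar for $\mathcal L$ in Chomsky normal form, with start symbol $S$ and no useless symbols. For every non-terminal $A$, fix a string $t_A\in X^*$ derivable from $A$. Let $(R_A)$ be the smallest family of languages such that $R_S$ contains the empty string, and $R_A\subseteq R_B$ and $R_At_B\subseteq R_D$ for every rule $A\to BD$. These languages are regular.

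To a rule $A\to BD$ we assign the element $t_Bt_Dt_A\iv$, and to a rule $A\to x$ the element $xt_A\iv$, in both cases with the language $R_A$. We add the element $t_S$, with the language consisting of the empty string. Let $K$ be the subgroup generated by all the resulting conjugates.

If $\gamma\in R_A$, then $\gamma A\delta$ is derivable from $S$ for some $\delta\in X^*$. Hence
\[
\gamma t_Bt_Dt_A\iv\gamma\iv=(\gamma t_Bt_D\delta)(\gamma t_A\delta)\iv\in\la\mathcal L\ra,
\]
and similarly for the rules $A\to x$. Thus $K\le\la\mathcal L\ra$.

Conversely, we claim that $\gamma wt_A\iv\gamma\iv\in K$ whenever $w\in X^*$ is derivable from $A$ and $\gamma\in R_A$. This is clear for a derivation of length one. If the derivation starts with $A\to BD$ and $w=w_Bw_D$ accordingly, the claim follows by induction from
\[
\gamma wt_A\iv\gamma\iv=(\gamma w_Bt_B\iv\gamma\iv)\cdot\big((\gamma t_B)w_Dt_D\iv(\gamma t_B)\iv\big)\cdot(\gamma t_Bt_Dt_A\iv\gamma\iv).
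\]
Taking $A=S$ and $\gamma$ empty, we get $\mathcal L\subseteq K$.
\end{proof}

Part (2) of the next proposition plays the role of the Tuples algorithm from \cite{G1}, but it requires no assumption on $H$.

\begin{Proposition}\label{prop:alg}
There are algorithms for the following tasks.
\begin{enumerate}
\item[(1)] Given a rational point $p$ of $(0,1)$ (resp.\ $\mathbb S$), decide whether $p$ is the only point of $(0,1)$ (resp.\ $\mathbb S$) fixed by $\Stab_H(p)$.
\item[(2)] Given such a point $p$, compute generators of $\mathcal S_H(p)$.
\item[(3)] Given $f$ in $F_n$ (resp.\ $T_{n,r}$), decide whether $f\in\Loc(H)$.
\end{enumerate}
\end{Proposition}

\begin{proof}
Represent each rational point by its expansion in $C$, choosing the expansion which ends with zeros if there are two. This representation is $H$-equivariant. By Lemmas \ref{lem:pda} and \ref{lem:cf}, we can compute $g_j$ and $R_j$ such that $\Stab_H(p)$ is generated by the elements $\gamma g_j\gamma\iv$, $\gamma\in R_j$.

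(1) The set of points not fixed by $\Stab_H(p)$ is $\bigcup_j\bigcup_{\gamma\in R_j}\gamma\iv(\Mov(g_j))$. Each $\Mov(g_j)$ is a finite union of open intervals with rational endpoints. By Remark \ref{rem:reg}, we can decide whether this set contains all points other than $p$.

(2) For $\gamma\in R_j$, the element $g_j$ fixes $z=\gamma(p)$, and $s_p(\gamma g_j\gamma\iv)=s_z(g_j)$. On the other hand, $s_z(g_j)\in\mathcal S_H(p)$ for every fixed point $z$ of $g_j$ in the orbit of $p$. So these vectors generate $\mathcal S_H(p)$. Each $g_j$ has only finitely many fixed points $z$ with $s_z(g_j)\neq0$, and they are rational. For each of them we can decide whether it lies in the orbit of $p$, by Lemma \ref{lem:pda} and the decidability of emptiness for context-free languages.

(3) By Lemma \ref{lem:closure} we may assume that $f\in\Cl(H)$. By exhaustive search, find a subdivision and elements of $H$ which exhibit $f$ as a piecewise-$H$ function. At each of the finitely many points of the subdivision, apply (2) and Remark \ref{rem:slopes}.
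\end{proof}

\section{Decision problems for locally moving subgroups of $F_n$}\label{sec:LM}

\begin{Lemma}\label{lem:fg}
Let $G\le F_n$ be finitely generated and act minimally on $(0,1)$. Then $\Loc(G)$ is finitely generated.
\end{Lemma}

\begin{proof}
If $k\in G$ is the identity near a point $y\in(0,1)$, let $k^{[y]}\in\Loc(G)$ be the function which is the identity on $[0,y]$ and coincides with $k$ on $[y,1]$. For a fixed $k$ there are only finitely many different functions $k^{[y]}$. Note that for $g\in G$,
\begin{equation}\label{eq:comp}
(gkg\iv)^{[g\iv(y)]}=gk^{[y]}g\iv .
\end{equation}
Fix a rational point $x\in(0,1)$ which is not $n$-adic, and let $K$ be the group of elements of $G$ which are the identity near $x$.

Let $f\in\Loc(G)$. There are $0=x_0<\dots<x_m=1$ and $h_i\in G$ such that $f=h_i$ on a neighborhood of $[x_{i-1},x_i]$. By minimality, we may take $x_1,\dots,x_{m-1}$ in the orbit of $x$. Then
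\[
f=(h_mh_{m-1}\iv)^{[x_{m-1}]}\cdots(h_2h_1\iv)^{[x_1]}\,h_1 .
\]
By \eqref{eq:comp}, $\Loc(G)$ is generated by $G$ and the image of the homomorphism $k\mapsto k^{[x]}$ defined on $K$. By Lemmas \ref{lem:pda} and \ref{lem:cf}, $K$ is generated by $G$-conjugates of finitely many elements $g_j$. By \eqref{eq:comp} again, $\Loc(G)$ is generated by $G$ and the finitely many functions $g_j^{[y]}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:LM}]
(1) Let $H=\la X\ra$. Check whether $H$ acts minimally (Lemma \ref{lem:closure}) and whether some two elements of $X$ do not commute. If one of the tests fails, $H$ is not locally moving. Otherwise we have a non-trivial commutator $g\in H_c$. Apply Lemma \ref{lem:stab} and Proposition \ref{prop:alg}(1) to the rational point $\inf\Mov(g)$.

For (2) and (3), let $L=\Loc(G)$. By Lemma \ref{lem:fg}, $L/L''$ is a finitely generated metabelian group, and by Proposition \ref{prop:comm}, $L''\le G$. Fix a finite generating set of $L$. Any element known to be in $L$ can be written in these generators by exhaustive search.

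(2) Let $X\subseteq G$ be finite and let $H=\la X\ra$. We claim that $H=G$ if and only if $H$ is locally moving, $G\le\Loc(H)$ and $HL''=G$. Indeed, the second condition gives $\Loc(H)=L$, and then the first one gives $L''\le H$ by Proposition \ref{prop:comm}. The converse is clear. The three conditions are decidable by part (1), Proposition \ref{prop:alg}(3) and Theorem \ref{thm:rom}, respectively.

(3) Given $f\in F_n$, decide whether $f\in L$ using Proposition \ref{prop:alg}(3). If so, decide whether $fL''\in G/L''$ using Theorem \ref{thm:rom}.
\end{proof}

\section{The generation problem in $T_{n,r}$}\label{sec:T}

In this section we write $T=T_{n,r}$. For distinct $x,y\in\mathbb S$, the positively oriented open arc from $x$ to $y$ is denoted by $(x,y)$. We identify $\mathbb S\setminus\{0\}$ with the interval $(0,r)$, and apply the results of Section \ref{sec:dyn} to $[0,r]$ in place of $[0,1]$.

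\begin{Proposition}\label{prop:circle}
Let $H\le T$ satisfy conditions (1) and (3) of Theorem \ref{thm:T}. Then $G=\Stab_H(0)$ is locally moving on $(0,r)$.
\end{Proposition}

\begin{proof}
By (3), $G$ has no fixed point in $(0,r)$. By (1), some element of $G$ has slope $1$ to the left of $0$ and slope $n$ to the right of $0$. So Lemma \ref{lem:bump} applies to $G$. Let $\Lambda\subseteq(0,r)$ be the set it provides. It suffices to show that $\Lambda=(0,r)$.

Suppose not. Since $\Lambda$ accumulates at $0$ and at $r$, its complement has a component $(p,q)$ with $p,q\in\Lambda$. As $\Lambda$ has no isolated points, it accumulates at $p$ from the left. The group $H_{(0,q)}\le G$ preserves $\Lambda$ and fixes $q$. Therefore
\begin{equation}\label{eq:fix}
H_{(0,q)}\ \text{ fixes }\ p .
\end{equation}

\emph{Step 1: $p$ is irrational.} Let $B$ be the set of points $z\ne p$ such that for every $u$ in the arc $(z,p)$, some element of $H_{(u,z)}$ moves $p$. This set is invariant under $\Stab_H(p)$. By \eqref{eq:fix} it does not meet $(p,q]$. By Lemma \ref{lem:bump}(2) it contains $(q,r)$. So $q$ is the infimum of $B$ in the linearly ordered set $\mathbb S\setminus\{p\}$, and $\Stab_H(p)$ fixes $q$. By (3), $p$ is irrational.

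\emph{Step 2: magnifying at $p$.} Every point of $\mathbb S$ has a neighborhood on which some element of $T$, and hence by (1) some element of $H$, is linear with slope $n$. By compactness there is $\varepsilon>0$ such that for every $x\in\mathbb S$, some $e_x\in H$ is linear with slope $n$ on $[x-\varepsilon,x+\varepsilon]$. We take $\varepsilon<\min\{p,q-p\}$. Define
\[
h_0=1,\qquad p_k=h_k(p),\qquad h_{k+1}=h_ke_{p_k}.
\]
By induction, $h_k$ maps $J_k=[p-\varepsilon n^{-k},p+\varepsilon n^{-k}]$ linearly onto $[p_k-\varepsilon,p_k+\varepsilon]$. Note that $J_k\subseteq(0,q)$. The points $p_k$ are pairwise distinct. Indeed, if $p_k=p_l$ for $k\ne l$, then $h_kh_l\iv$ fixes $p$ with slope $n^{k-l}\ne1$, which forces $p$ to be rational.

The set $\Lambda$ is uncountable in every left neighborhood of $p$, and only countably many of its points are isolated from the right. Hence there are points $x<p$, arbitrarily close to $p$, at which $\Lambda$ accumulates from the right. For such $x$, the interval $(x,p)$ is good by Lemma \ref{lem:bump}(2). If $p-x\le\varepsilon/2$, choose $k\ge0$ with $\frac{\varepsilon}{2n}<n^k(p-x)\le\frac\varepsilon2$ and apply $h_k$. We conclude that for infinitely many $k$ there is a good arc
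\[
U_k=(p_k-\delta_k,p_k),\qquad \tfrac{\varepsilon}{2n}<\delta_k\le\tfrac\varepsilon2 .
\]
Among these indices there are $k,l$ such that $p_l=p_k+\eta$ with $0<\eta<\frac{\varepsilon}{2n}$. Then $p_k\in U_l\subseteq[p_k-\varepsilon,p_k+\varepsilon]$. So $h_k\iv(U_l)$ is a good arc which contains $p$ and lies in $J_k\subseteq(0,q)$. This contradicts \eqref{eq:fix}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:T}]
The conditions are clearly necessary. Assume that they hold, and let $G=\Stab_H(0)$. By (1), the $H$-orbit of $0$ coincides with its $T$-orbit, which is the dense set of $n$-adic points. Hence every open arc with distinct endpoints has an $H$-translate in $(0,r)$. By Proposition \ref{prop:circle}, every such arc is good.

For an $n$-adic point $a$, let $T^a$ be the group of elements of $T$ which are the identity near $a$. Let $f\in T^0$ and $x\in(0,r)$. Apply Lemma \ref{lem:glue} to a closed arc containing $0$ and $x$ in its interior. We get an element of $G$ which coincides with $f$ near $x$. Hence $T^0\le\Loc(G)_c$, where $G$ is viewed as a group acting on $[0,r]$. By Proposition \ref{prop:comm}, $[T^0,T^0]\le H$.

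Conjugating by elements of $H$, we get that $H$ contains $[T^a,T^a]$ for all $n$-adic points $a$. These subgroups generate a normal subgroup $M$ of $T$. It contains a copy of $[F_n,F_n]$, so $1\ne M''\le M\cap T''$. Since $T''$ is simple, $T''\le M\le H$. By (2), $H=T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(2)]
Let $H=\la X\ra$. Condition (1) of Theorem \ref{thm:T} is decided by applying Proposition \ref{prop:alg}(3) to the generators of $T$. Condition (2) is decided by Theorem \ref{thm:rom}. If one of them fails, then $H\ne T$. If both hold, we run two procedures in parallel. The first lists the elements of $H$, and stops when all the generators of $T$ have appeared. The second lists the rational points $p$, and stops when Proposition \ref{prop:alg}(1) shows that condition (3) fails at $p$. By Theorem \ref{thm:T}, exactly one of them stops.
\end{proof}

\begin{Remark}
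Condition (3) cannot be omitted. In the simple group $T_{2,1}$, the centralizer of the rotation by $\frac12$ is a proper subgroup which satisfies (1) and (2).
\end{Remark}

\section{The generation problem in $V_{n,r}$}\label{sec:V}

We realize $V_{n,r}$ as a group $W$ acting on the paths in a graph whose edges are labeled by elements of a free product $\Gamma$ of finite cyclic groups. Every normal subgroup $N\ne\Gamma$ then gives a proper subgroup $W_N<W$. Given finitely many normal generators of a normal subgroup $N$, we construct a finite subset of $W_N$ which generates $W$ if $N=\Gamma$.

The description of boundary actions of free products of cyclic groups by finite graphs is due to Spielberg \cite{Sp}. The groups $W_N$ are analogous to the stabilizers of type systems in \cite{BBQS} and to the normalizers in \cite{Mat2}, and calculations with transpositions like the ones below are standard (see, for example, \cite{BQ}). The triviality problem is also the source of undecidability in Miller's theorem on generating direct products of free groups (see \cite{LS}).

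\subsection{The group $\Gamma$}

Let $p_1=r+2(n-1)$ and $p_{i+1}=1+(n-1)p_1\cdots p_i$ for $i=1,2,3$. These numbers are pairwise coprime and at least $3$. Their product $m=p_1p_2p_3p_4$ is congruent to $r$ modulo $n-1$. Let $\Gamma_i=\la a_i\ra$ be cyclic of order $p_i$, and let $\Gamma=\Gamma_1*\Gamma_2*\Gamma_3*\Gamma_4$.

\begin{Lemma}\label{lem:AR}
It is undecidable whether a finite subset of $\Gamma$ generates $\Gamma$ as a normal subgroup.
\end{Lemma}

\begin{proof}
By the Adian--Rabin theorem, it is undecidable whether a finite presentation $P=\la y_1,y_2\mid R\ra$ with two generators defines the trivial group (see \cite[Section 3]{Mil}). Substitute $y_1=a_1a_2$ and $y_2=a_3a_4$ in $R$, and let $Q$ be the quotient of $\Gamma$ by the normal closure of the resulting set. We show that $Q$ is trivial if and only if $P$ is.

If $P$ is trivial, then $a_1a_2=a_3a_4=1$ in $Q$. Since the $p_i$ are pairwise coprime, $Q$ is trivial. In general, let $k\in\{1,2,\dots,\infty\}$ be the order of $y_1$ in $P$, and let $\Delta_1=\la a_1,a_2\mid a_1^{p_1},a_2^{p_2},(a_1a_2)^k\ra$, where the last relator is omitted if $k=\infty$. This is the trivial group, a triangle group or a free product, and in each case $a_1a_2$ has order exactly $k$. Define $\Delta_2$ in the same way from $y_2,a_3,a_4$. The amalgam $\Delta_1*_{\la y_1\ra}P*_{\la y_2\ra}\Delta_2$ contains $P$ and is a quotient of $Q$. So if $Q$ is trivial then $P$ is trivial.
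\end{proof}

\subsection{A model of $V_{n,r}$}

Let $E$ be a finite strongly connected directed graph which is not a cycle, with adjacency matrix $M$. Cones, pairs of branches and tables are defined for the space of infinite paths in $E$ as in Section \ref{sec:pre}, where in a pair of branches $u\to v$ the finite paths $u$ and $v$ must end at the same vertex. For a non-empty clopen set $Y$ of infinite paths, let $V(E,Y)$ be the group of homeomorphisms of $Y$ which have a table. Let $H_0(E)$ be the abelian group generated by the vertices, subject to the relations $s=\sum_tM(s,t)\,t$. If $Y$ is the disjoint union of cones $[u_i]$, its class $[Y]\in H_0(E)$ is the sum of the terminal vertices of the paths $u_i$.

We use the following consequence of the classification of groupoids of shifts of finite type, which is due to Matsumoto.

\begin{Theorem}[{see \cite[Theorem 6.2]{Mat1}}]\label{thm:matui}
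Let $E_i$, $M_i$, $Y_i$, $i=1,2$, be as above. Assume that $\det(I-M_1)=\det(I-M_2)$ and that some isomorphism $H_0(E_1)\to H_0(E_2)$ maps $[Y_1]$ to $[Y_2]$. Then some homeomorphism $Y_1\to Y_2$ conjugates $V(E_1,Y_1)$ onto $V(E_2,Y_2)$.
\end{Theorem}

The group $V_{n,r}$ is obtained from the graph with one vertex and $n$ loops, with $Y$ a union of $r$ disjoint cones. There the determinant is $1-n$, the group $H_0$ is $\Z/(n-1)\Z$, and $[Y]=r$.

Given $\alpha,\beta\ge2$, let $E$ be the graph with vertices $o,x_1,\dots,x_4,z$ and the following edges, labeled by elements of $\Gamma$.
\begin{itemize}
\item From $o$: an edge to $x_i$ labeled $g$, for every $i$ and every $g\in\Gamma_i\setminus\{1\}$; and an edge to $z$ labeled $1$.
\item From $x_j$: an edge to $x_i$ labeled $g$, for every $i\ne j$ and every $g\in\Gamma_i\setminus\{1\}$; and an edge to $z$ labeled $1$.
\item From $z$: $\alpha$ edges to $o$ and $\beta$ loops, all labeled $1$.
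\end{itemize}
The graph is strongly connected, and every vertex has at least three outgoing edges. A path is \emph{rooted} if it starts at $o$. Let $Y$ be the set of infinite rooted paths and let $W=V(E,Y)$.

\begin{Lemma}\label{lem:model}
The numbers $\alpha,\beta$ can be chosen so that $W$ is conjugate to $V_{n,r}$ by a homeomorphism.
\end{Lemma}

\begin{proof}
The relations at the five vertices $o,x_1,\dots,x_4$ are equivalent to
\[
o=p_jx_j\quad(1\le j\le4),\qquad z=o-\sum_i(p_i-1)x_i .
\]
Since the $p_j$ are pairwise coprime, the quotient of $\Z^6$ by these relations is infinite cyclic. The quotient map $\varphi\colon\Z^6\to\Z$ is given by
\[
\varphi(o)=m,\qquad\varphi(x_j)=m/p_j,\qquad\varphi(z)=-d,\quad\text{where }\ d=3m-\sum_im/p_i .
\]
Note that $d>0$ and $\gcd(d,m)=1$.

The corresponding five rows of $I-M$ form a basis of the direct summand $\ker\varphi$. Hence the determinant, as a function of the remaining row, is $\pm\varphi$, with a sign which does not depend on $\alpha,\beta$. The remaining row is $z-\alpha o-\beta z$. So
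\[
\det(I-M)=\pm\big((\beta-1)d-\alpha m\big).
\]
Since $d$ and $m$ are positive and coprime, we can choose $\alpha,\beta\ge2$ with $\det(I-M)=1-n$. Then $\varphi$ induces an isomorphism $H_0(E)\to\Z/(n-1)\Z$, which maps $[Y]=o$ to the class of $m$, that is, to the class of $r$. Apply Theorem \ref{thm:matui}.
\end{proof}

We fix such $\alpha$ and $\beta$. The \emph{label} $\ell(u)\in\Gamma$ of a finite path $u$ is the product of the labels of its edges. Two finite paths are \emph{parallel} if they have the same initial vertex and the same terminal vertex. They are \emph{incomparable} if neither is a prefix of the other. Parallel incomparable rooted paths $u,v$ define a transposition $(u\ v)\in W$.

\begin{Remark}\label{rem:W}
(1) Every element of $\Gamma$ labels a non-empty closed path at $o$: read its reduced word, go to $z$ and return to $o$. Hence every finite path can be extended to a path with any prescribed label and terminal vertex.

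(2) $W$ is generated by transpositions. Indeed, a transposition of $V_{n,r}$ corresponds to an involution in $W$ which exchanges two disjoint clopen sets and fixes all other points. Such an involution is a product of transpositions of $W$.
\end{Remark}

An infinite rooted path is either an infinite reduced word in the free product $\Gamma$, or a finite reduced word followed by an edge to $z$ and an infinite path from $z$. For $\gamma\in\Gamma$, let $\lambda_\gamma\colon Y\to Y$ multiply this initial reduced word on the left by $\gamma$. For every sufficiently long rooted path $u$, the map $\lambda_\gamma$ has a pair of branches $u\to v$ with $\ell(v)=\gamma\ell(u)$. In particular, $\lambda_\gamma\in W$.

\begin{Definition}
Let $N$ be a normal subgroup of $\Gamma$. We let $W_N$ be the set of all $f\in W$ for which there is $\gamma\in\Gamma$ such that $\ell(v)N=\gamma\ell(u)N$ for every pair of branches $u\to v$ of $f$.
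\end{Definition}

The equality holds for $u\to v$ if and only if it holds for $uw\to vw$. So it is enough to check it on one table of $f$, and $W_N$ is a subgroup of $W$. It contains $W_{\{1\}}$, which contains all the maps $\lambda_\gamma$. It also contains every transposition $(u\ v)$ with $\ell(u)N=\ell(v)N$.

\begin{Lemma}\label{lem:proper}
If $N\ne\Gamma$ then $W_N\ne W$.
\end{Lemma}

\begin{proof}
Take parallel rooted paths $u,v$ with different first edges, such that $\ell(u)=1$ and $\ell(v)\notin N$. Let $e$ be a third edge from $o$. The transposition $(u\ v)$ has the pairs of branches $e\to e$ and $u\to v$, so it is not in $W_N$.
\end{proof}

\subsection{The generating sets}

\begin{Proposition}\label{prop:V}
Given a finite set $R\subseteq\Gamma$ with normal closure $N$, one can compute a finite set $X_R\subseteq W_N$ which generates $W$ if $N=\Gamma$.
\end{Proposition}

\begin{proof}
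We list the elements of $X_R$ in Steps 1, 2 and 4. Throughout the proof, $H=\la X_R\ra$. The existence of the paths chosen below follows from Remark \ref{rem:W}(1) and the fact that every vertex has at least three outgoing edges.

\medskip
\emph{Step 1: transitivity on paths.} Let $u,v$ be non-empty parallel rooted paths. We claim that some element of $W_{\{1\}}$ has the pair of branches $u\to v$. If $\ell(u)=\ell(v)$, choose a parallel path $w$ with the same label, whose first edge differs from those of $u$ and $v$, and take $(u\ w)(w\ v)$. In general, choose a path $u'$ parallel to $u$, with the same label, which starts with the edge to $z$. For $\gamma=\ell(v)\ell(u)\iv$, the map $\lambda_\gamma$ has a pair of branches $u'\to u''$ with $\ell(u'')=\ell(v)$. Applying the first case to $u,u'$ and to $u'',v$ proves the claim.

We put in $X_R$ the maps $\lambda_{a_1},\dots,\lambda_{a_4}$, and one element as in the claim for each pair of parallel rooted paths of lengths between $1$ and $3$. Every vertex is the end of a rooted path of length $1$ or $2$. So using these elements one can shorten any rooted path of length at least $3$. Hence
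\begin{equation}\label{eq:trans}
\parbox{0.8\textwidth}{for all non-empty parallel rooted paths $\pi,\pi'$, some element of $H$ has the pair of branches $\pi\to\pi'$.}
\end{equation}

\medskip
\emph{Step 2: a congruence on paths.} For every vertex $s$, fix a non-empty rooted path $\pi_s$ ending at $s$. For parallel incomparable paths $u,v$ starting at $s$, let $\tau(u,v)=(\pi_su\ \ \pi_sv)$. Write $u\bowtie v$ if $\tau(u,v)\in H$. By \eqref{eq:trans}, this relation does not depend on the choice of $\pi_s$. It follows that $u\bowtie v$ implies $eu\bowtie ev$ for every edge $e$ ending at $s$.

For every path $fe$ consisting of two edges, and every edge $f'\ne f$ with the same initial vertex as $f$, choose a path $f'w$ parallel to $fe$ with the same label. We put $\tau(fe,f'w)\in W_{\{1\}}$ in $X_R$, so that
\begin{equation}\label{eq:uncle}
fe\bowtie f'w .
\end{equation}

We claim that $u\bowtie v$ implies $ue\bowtie ve$ for every edge $e$ starting at the end of $u$. Write $u=u_0f$, where $f$ is an edge. The path $v$ is not a prefix of $u_0$, so it is comparable with $u_0f'$ for at most one edge $f'$. Hence there is $f'\ne f$ such that $u_0f'$ is incomparable with both $u$ and $v$. By \eqref{eq:uncle}, $ue\bowtie y$ for a path $y=u_0f'w$. Conjugating $\tau(ue,y)$ by $\tau(u,v)$ gives $\tau(ve,y)$. Conjugating $\tau(ue,y)$ by $\tau(ve,y)$ gives $\tau(ue,ve)$. This proves the claim.

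Let $\sim$ be the equivalence relation on non-empty finite paths generated by $\bowtie$. We have shown that $\sim$ is compatible with concatenation on both sides.

\medskip
\emph{Step 3: if $u\sim v$ and $u,v$ are incomparable, then $u\bowtie v$.} Choose a rooted path $\pi=\pi_0f$ ending at the initial vertex of $u$, where $f$ is an edge and $\pi_0$ is not empty. Write $u=eu'$, where $e$ is an edge. By \eqref{eq:uncle} and Step 2, $fu\bowtie f'wu'$ for some edge $f'\ne f$ and path $w$. Thus $(\pi u\ \ y)\in H$, where the path $y=\pi_0f'wu'$ is incomparable with $\pi$.

Let $u=u_1\bowtie u_2\bowtie\dots\bowtie u_k=v$. The product of the transpositions $(\pi u_j\ \ \pi u_{j+1})$, $j=1,\dots,k-1$, belongs to $H$ and has the pairs of branches $\pi u\to\pi v$ and $y\to y$. Conjugating $(\pi u\ \ y)$ by it gives $(\pi v\ \ y)\in H$. Conjugating $(\pi u\ \ y)$ by $(\pi v\ \ y)$ gives $(\pi u\ \ \pi v)\in H$.

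\medskip
\emph{Step 4: imposing relations.} Let $u,v$ be non-empty parallel paths with $\ell(u)N=\ell(v)N$. Choose a parallel path $w$ with $\ell(w)=\ell(u)$, whose first edge differs from those of $u$ and $v$. The transpositions $\tau(u,w)$ and $\tau(w,v)$ belong to $W_N$, and putting them in $X_R$ ensures that $u\sim v$. We call this \emph{imposing} the relation $u\sim v$.

For vertices $s,t$ and $g\in\bigcup_i\Gamma_i$, fix a non-empty path $\rho(s,g,t)$ from $s$ to $t$ with label $g$. Let $\rho(g)=\rho(o,g,o)$. Write each element of $R$ as a non-empty product of elements of $\bigcup_i\Gamma_i$. We impose the following finitely many relations.
\begin{enumerate}
\item[(a)] $e\sim\rho(s,\ell(e),t)$, for every edge $e$ from $s$ to $t$.
\item[(b)] $\rho(s,g,t)\rho(t,g',t')\sim\rho(s,gg',t')$, for all vertices $s,t,t'$, all $i$ and all $g,g'\in\Gamma_i$.
\item[(c)] $\rho(g_1)\cdots\rho(g_k)\sim\rho(1)$, for every element $g_1\cdots g_k$ of $R$.
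\end{enumerate}
This completes the definition of $X_R$. It is a subset of $W_N$, and it is computable from $R$.

\medskip
\emph{Step 5: the case $N=\Gamma$.} By (a) and (b), a non-empty path from $s$ to $t$ whose edges are labeled $g_1,\dots,g_k$ is $\sim$-equivalent to
\[
\rho(s,1,o)\,\rho(g_1)\cdots\rho(g_k)\,\rho(o,1,t).
\]
By (b), the $\sim$-classes of the products $\rho(g_1)\cdots\rho(g_k)$ form a group under concatenation, with identity the class of $\rho(1)$, and this group is a quotient of $\Gamma$. By (c), it is a quotient of $\Gamma/N$.

Assume that $N=\Gamma$. Then any two non-empty parallel paths are $\sim$-equivalent. By Step 3, $H$ contains every transposition $(u\ v)$ such that $u$ and $v$ have the same first edge. Given an arbitrary transposition $(u\ v)$, choose $i$ such that neither $u$ nor $v$ starts with an edge to $x_i$. The conjugate of $(u\ v)$ by $\lambda_{a_i}\in H$ is a transposition of two paths which both start with the edge labeled $a_i$. Hence $(u\ v)\in H$. By Remark \ref{rem:W}(2), $H=W$.
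\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(3)]
By Lemma \ref{lem:proper} and Proposition \ref{prop:V}, $X_R$ generates $W$ if and only if $R$ generates $\Gamma$ as a normal subgroup. Fix an isomorphism $W\cong V_{n,r}$ and corresponding finite generating sets of the two groups. By exhaustive search, the elements of $X_R$ can be written in these generators. So an algorithm for the generation problem in $V_{n,r}$ would contradict Lemma \ref{lem:AR}.
\end{proof}

\begin{Remark}
By \eqref{eq:trans}, $\Loc(\la X_R\ra)=W$ for every $R$. Thus the generation problem in $V_{n,r}$ is undecidable even for finite sets $X$ which are known to satisfy $\Loc(\la X\ra)=V_{n,r}$.
\end{Remark}

\section{Open problems}\label{sec:open}

The algorithms in Theorem \ref{thm:LM}(2) and (3) use the metabelian group $\Loc(G)/\Loc(G)''$ as fixed data. We do not know how to compute it from generators of $G$.

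\begin{Problem}
Is there a single algorithm which, given $f\in F_n$ and a finite set $X\subseteq F_n$ generating a locally moving group, decides whether $f\in\la X\ra$?
\end{Problem}

The algorithm in Section \ref{sec:T} comes with no complexity bound, since condition (3) of Theorem \ref{thm:T} involves all rational points.

\begin{Problem}
Does it suffice to check condition (3) of Theorem \ref{thm:T} at the point $0$? Is the generation problem in $T_{n,r}$ decidable in polynomial time?
\end{Problem}

\end{document}
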